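\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title[Parity of regular partitions]{The Keith--Zanello parity theorems for regular partitions, without computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Keith and Zanello on the parity of $m$-regular partitions for $m=3,9,19,21,25$, and of their theorem on a family of eta-quotients with a common odd density. Their self-similarity theorems were originally checked by computer, one prime at a time, up to a Sturm bound. Here the self-similarities, the even progressions modulo $p^2$ and the lacunarity statements all follow from one relation between coefficients, which is read off from explicit theta series or a divisor sum. Since the argument is uniform in the prime, it also proves the self-similarities that they conjectured for $m=9$ and $m=19$.
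\end{abstract}

\maketitle

\section{Introduction}

Put $f_j=\prod_{i\ge1}(1-q^{ji})$. A partition is \emph{$m$-regular} if none of its parts is a multiple of $m$, and the numbers $b_m(n)$ of such partitions of $n$ are given by
$$\sum_{n\ge0}b_m(n)q^n=\frac{f_m}{f_1}.$$
The \emph{odd density} of an integer sequence, or of its generating series, is the natural density of the set of indices at which it is odd. We call the sequence \emph{lacunary} if this density is zero.

Keith and Zanello \cite{KZ} proposed a general conjecture on the odd densities of eta-quotients, and supported it with eight main theorems (Theorems 5, 7, 8, 10, 12, 13, 14 and 16 there). We reprove all eight. Three of them are \emph{self-similarities}: modulo 2, a subprogression of a sequence reproduces the whole sequence with $q$ replaced by $q^p$. These were proved by building two modular forms for each prime $p$ and comparing their coefficients by machine. For $m=19$ and $p=5$, the comparison involved $b_{19}(n)$ for $n$ up to $922508$ and took several days.

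Singh and Barman \cite{SB1}, and Barman, Singh and Singh \cite{BSS}, treated further primes by the same method. Singh and Barman \cite{SB2} also used a theorem of Serre on Hecke operators to obtain the self-similarity for $m=3$ at a positive proportion of primes. The table compares these results with ours.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|}
\hline Sequence & Primes treated earlier & Primes treated here\\
\hline $b_3(2n)$ & $13$ \cite{KZ}; $17$ \cite{SB1}; a positive proportion \cite{SB2} & $\leg{-6}{p}=-1$\\
\hline $b_9(2n+1)$ & $17,19,37$ \cite{KZ}; $53,71,73,89$ \cite{BSS} & $p\equiv\pm1\pmod 9$\\
\hline $b_{19}(2n)$ & $5$ \cite{KZ}; $11$ \cite{BSS} & $\leg{-38}{p}=-1$\\
\hline
\end{tabular}
\end{center}

The plan is the same for every $m$. In characteristic 2, dissecting a series amounts to taking a square root or a fourth root. The piece we want turns out to be a sum of unary and binary theta series or, for $m=9$, a divisor sum. A bijection then gives the relation $a(pN)\equiv a(N/p)\pmod 2$ between its coefficients, and this relation contains the congruences at $p$. Modular forms enter only in the last section.

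Several ingredients are borrowed. The dissections for $m=3,21,25$ appear in \cite{KZ}, as do the use of quadratic nonresidues to find even progressions and the telescoping argument of Section \ref{future}. For these parts we only shorten the derivations. The dissection for $m=9$ is due to Xia and Yao \cite{XY}. The rescaling $q\to q^{24}$ and the passage from $a(pN)\equiv a(N/p)$ to self-similarity are used in \cite{SB2}. The quadratic form $x^2+24y^2$ behind $b_3(2n)$ is studied further by Ballantine, Merca and Radu \cite{BMR}. We prove every dissection that we use. What we have not found in the literature is the closed formula (\ref{b19formula}) for $b_{19}(2n)$, or any proof for $m=9$ or $m=19$ that covers infinitely many primes.

Section \ref{listing} states the theorems and Section \ref{back} sets up the tools. Sections \ref{three} to \ref{twentyfive} treat one value of $m$ each. Section \ref{future} proves the density theorem and raises two questions.

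\section{Main Theorems}\label{listing}

A congruence with no stated modulus is modulo 2, and $p$ always denotes a prime with $p\ge5$. In a progression of the form $p^2n+kp-\cdots$, inverses are taken modulo $p^2$, we have $1\le k<p$, and $n$ is any integer for which the argument is nonnegative. Elsewhere $n\ge0$.

\medskip\noindent\emph{Case $m=3$} (\cite[Theorems 5 and 7]{KZ}):

\begin{theorem}\label{t3}
The sequence $b_3(2n)$ is lacunary. For $p\equiv13,17,19,23\pmod{24}$ we have $b_3(2(p^2n+kp-24^{-1}))\equiv0$ and
$$\sum_{n\ge0}b_3\left(2pn+\frac{p^2-1}{12}\right)q^n\equiv\sum_{n\ge0}b_3(2n)q^{pn}.$$
For $p=13$ the progression on the left is $26n+14$, and for all $d\ge0$,
$$b_3\left(13^{2d}(338n+40)+\frac{13^{2d}-1}{12}\right)\equiv0.$$
\end{theorem}

\noindent\emph{Case $m=9$} (\cite[Theorem 8, Corollary 24 and Conjecture 9]{KZ}):

\begin{theorem}\label{t9}
Let $p\equiv\pm1\pmod9$, and define $\alpha$ by $3\alpha\equiv-1\pmod{2p}$ and $0<\alpha<2p$. Then
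$$\sum_{n\ge0}b_9(2pn+\alpha)q^n\equiv q^{\lfloor2p/3\rfloor}\sum_{n\ge0}b_9(2n+1)q^{pn}.$$
Moreover, $b_9(2n+1)$ is even whenever the exponent of $p$ in $3n+2$ is odd.
\end{theorem}

\noindent\emph{Case $m=19$} (\cite[Theorem 10 and Conjecture 11]{KZ}):

\begin{theorem}\label{t19}
We have
\begin{equation}\label{b19formula}
\sum_{n\ge0}b_{19}(2n)q^n\equiv f_3^3+q^2f_{19}^3+q^6\frac{f_1f_{57}^3}{f_{19}}.
\end{equation}
Let $\leg{-38}{p}=-1$, and define $\alpha$ by $8\alpha\equiv-3\pmod p$ and $0<\alpha<p$. Then
$$\sum_{n\ge0}b_{19}(2pn+2\alpha)q^n\equiv q^{\lfloor3p/8\rfloor}\sum_{n\ge0}b_{19}(2n)q^{pn}.$$
This applies to $p=5$, with $2\alpha=8$. For $d\ge0$, $e_d=18(5^{2d}-1)/24$ and $k\not\equiv1\pmod5$,
$$b_{19}(2\cdot5^{2d}n+e_d)\equiv b_{19}(2n)\qquad\text{and}\qquad b_{19}\left(5^{2d}(50n+10k+8)+e_d\right)\equiv0.$$
\end{theorem}

\begin{remark}
In the arXiv version of \cite{KZ}, the last two congruences are printed with a misplaced factor 2. As printed, the first would give $b_{19}(0)\equiv b_{19}(9)$, that is, $1\equiv30$. The form above is the one obtained by iterating the self-similarity, and it agrees with the examples $1250n+218,718,968,1218$ listed there.
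\end{remark}

\noindent\emph{Case $m=21$} (\cite[Theorems 12 and 13]{KZ}):

\begin{theorem}\label{t21}
The sequences $b_{21}(4n)$ and $b_{21}(4n+1)$ are lacunary. Furthermore:
\begin{enumerate}
\item $b_{21}(4(p^2n+kp-5\cdot24^{-1}))\equiv0$ if $\leg{-6}{p}=\leg{-42}{p}=-1$, that is, if
$$p\equiv19,37,47,65,85,109,113,115,137,139,143,167\pmod{168};$$
\item $b_{21}(4(p^2n+kp-11\cdot24^{-1})+1)\equiv0$ if $p\equiv13,17,19,23\pmod{24}$.
\end{enumerate}
\end{theorem}

\noindent\emph{Case $m=25$} (\cite[Theorems 14 and 27]{KZ}):

\begin{theorem}\label{t25}
Each of $b_{25}(4n)$, $b_{25}(4n+1)$ and $b_{25}(8n+3)$ is lacunary and takes an odd value. Furthermore:
\begin{enumerate}
\item $b_{25}(4(p^2n+kp-4^{-1}))\equiv0$ if $p\equiv31,39\pmod{40}$;
\item $b_{25}(4(p^2n+kp-2^{-1})+1)\equiv0$ if $p\equiv11,19\pmod{20}$, and so in particular if $p\equiv31,39\pmod{40}$;
\item $b_{25}(40n+34)\equiv0$;
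\item $\sum_{n\ge0}b_{25}(8n+3)q^n\equiv f_1^{12}+q^{12}f_{25}^{12}$. Hence $b_{25}(8n+3)$ can be odd only if $n=4t$ or $n=100t+12$ with $t$ triangular, and it is even on infinitely many progressions. For instance, $b_{25}(16n+11)\equiv0$;
\item $b_{25}(8(p^2n+kp-3\cdot4^{-1})+5)\equiv0$ if $p\equiv11,13,17,19\pmod{20}$.
\end{enumerate}
\end{theorem}

The last theorem (\cite[Theorem 16]{KZ}) concerns a family whose first member, $f_3^2/f_1$, is congruent to $f_6/f_1$.

\begin{theorem}\label{t6}
If one of the series $f_3^{9k+2}/f_1^{3k+1}$, $k\ge0$, has an odd density, then they all do, and each of these densities equals that of $b_6(n)$.
\end{theorem}

\section{Background}\label{back}

Unless we say otherwise, identities between series now take place in the field $\mathbb F_2((q))$. Thus $F(q)^2=F(q^2)$, and square roots are unique when they exist. Put
$$\eta_j=q^jf_{24j},\qquad\text{so that}\qquad\frac{\eta_m}{\eta_1}=\sum_{n\ge0}b_m(n)q^{24n+m-1}.$$
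A series has \emph{class} $r$ if all its exponents are congruent to $r$ modulo 24. A monomial $\prod\eta_j^{e_j}$ has class $\sum je_j$. If $\eta_m/\eta_1=G^A$ with $A$ a power of 2, then
$$G=\sum_{n\ge0}b_m(n)q^{(24n+m-1)/A}.$$
So sorting the terms of $G$ by class is the same as sorting the $b_m(n)$ by $n$ modulo $A$. All our dissections are obtained in this way.

\subsection{Theta series}
For $A\ge1$ and $h\mid6$, write
$$[A]_h=\sum_{x\ge1,\ \gcd(x,h)=1}q^{Ax^2}.$$
Over $\mathbb Z$, Jacobi's triple product identity \cite[Chapter 2]{Andr} gives
$$\sum_{n\in\mathbb Z}(-1)^nq^{n(3n+1)/2}=f_1,\qquad\sum_{n\ge0}q^{n(n+1)/2}=\frac{f_2^2}{f_1},\qquad\sum_{n\in\mathbb Z}(-1)^nq^{3n^2+2n}=\frac{f_1f_6^2}{f_2f_3}.$$
Reducing modulo 2 and rescaling, we obtain
\begin{equation}\label{theta}
\eta_j=[j]_6,\qquad\eta_j^3=[3j]_2,\qquad\eta_{3j}^3/\eta_j=[8j]_3.
\end{equation}
The next four identities are known (see \cite{KZ} and the sources given there), but their proofs are short.

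\begin{lemma}
We have
\begin{align}
\eta_1^3&=\eta_3+\eta_9^3,\quad\text{equivalently}\quad\eta_1^3/\eta_3=1+[24]_3;\label{i9}\\
\eta_1^3\eta_3^3&=\eta_1^{12}+\eta_3^{12},\quad\text{equivalently}\quad[8]_3+[8]_3^4=\eta_1^8;\label{i3}\\
\eta_1\eta_5&=\eta_1^6+\eta_5^6;\label{i5}\\
\eta_1\eta_7&=\eta_1^8+\eta_1^4\eta_7^4+\eta_7^8.\label{i7}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{theta}), the first two identities say that $[3]_2=[3]_6+[27]_2$ and $[8]_3=[8]_6+[32]_3$. These are obtained by separating the terms with $3\mid x$ and with $2\mid x$, respectively.

For $m=5,7$, sum $q^{x^2+my^2}$ over the pairs $\pm(x,y)$ in
$$\Lambda_5=\{x,y\text{ odd},\ x\equiv y\ (\mathrm{mod}\ 3)\},\qquad\Lambda_7=\{x\equiv y\ (\mathrm{mod}\ 4),\ 3\nmid xy\},$$
taking one term for each pair. The points with $\gcd(xy,6)=1$ contribute $\eta_1\eta_m$. The other points cancel under $y\mapsto-y$. So the sum is $\eta_1\eta_m$.

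Now change coordinates. For $m=5$, the substitution $(x,y)=(u+5v,u-v)$ identifies $\Lambda_5$ with $\{u+v\text{ odd}\}$, and the exponent becomes $6u^2+30v^2$. Under $v\mapsto-v$ all terms cancel except those with $uv=0$. This leaves $[6]_2+[30]_2$, which proves (\ref{i5}).

For $m=7$, the substitution $(x,y)=\frac12(u+7v,u-v)$ turns the exponent into $2u^2+14v^2$ and the condition $x\equiv y\pmod4$ into $u\equiv v\pmod2$. The condition $3\nmid xy$ says that the exponent is $2$ modulo $3$. Again only the terms with $uv=0$ survive $v\mapsto-v$, so $\eta_1\eta_7=[8]_3+[56]_3$. Adding this equation to its fourth power and using (\ref{i3}) gives (\ref{i7}).
\end{proof}

\subsection{The coefficient relation}

\begin{definition}
For $F=\sum_{N\ge1}a(N)q^N$ in $\mathbb F_2[[q]]$, let
$$T_pF=\sum_{N\ge1}\bigl(a(pN)+a(N/p)\bigr)q^N,$$
where $a$ is zero at non-integers.
\end{definition}

The notation is that of Hecke operators, but we use only this formula.

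\begin{lemma}\label{inert}
If $p\nmid A$, then $T_p[A]_h=0$. If $\leg{-AB}{p}=-1$, then $T_p([A]_h[B]_{h'})=0$.
\end{lemma}

\begin{proof}
In the second case, $p\mid Ax^2+By^2$ forces $p\mid x$ and $p\mid y$. As $p\nmid hh'$, the map $(x,y)\mapsto(x/p,y/p)$ is a bijection from the representations counted for $pN$ to those counted for $N/p$. The first case is the same with one variable.
\end{proof}

\begin{lemma}\label{conseq}
Let $F=\sum_{n\ge0}c(n)q^{24n+r}$ with $0<r<24$, and suppose that $T_pF=0$.
\begin{enumerate}
\item[(a)] For $d\ge0$ we have $c\bigl(p^{2d}n+r(p^{2d}-1)/24\bigr)\equiv c(n)$. Also $c(n)\equiv0$ whenever the exponent of $p$ in $24n+r$ is odd. In particular, $c(p^2n+kp-r\cdot24^{-1})\equiv0$.
\item[(b)] If $0\le j<p$ and $p\mid24j+r$, then
$$\sum_{n\ge0}c(pn+j)q^n=q^{\lfloor pr/24\rfloor}\sum_{n\ge0}c(n)q^{pn}.$$
\item[(c)] If $T_pF=0$ for all $p$ in some reduced residue class, then $c(n)$ is lacunary.
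\end{enumerate}
\end{lemma}

\begin{proof}
Let $a(N)$ be the coefficients of $F$. The hypothesis gives $a(p^2N)=a(N)$ for all $N$, and $a(pN)=0$ for $p\nmid N$. This is (a).

For (b), write $24j+r=pr'$, so that $0<r'<24$. Since $p^2\equiv1\pmod{24}$, we have $pr=24\beta+r'$ with $\beta=\lfloor pr/24\rfloor$. Therefore
$$c(pn+j)=a\bigl(p(24n+r')\bigr)=a\left(\frac{24n+r'}{p}\right)=a\left(24\,\frac{n-\beta}{p}+r\right).$$
This is $c((n-\beta)/p)$ if $p\mid n-\beta$, and zero otherwise.

For (c), part (a) excludes $p-1$ residue classes modulo $p^2$ for each such $p$. By the Chinese Remainder Theorem, the indices of the odd values have upper density at most $\prod_p\bigl(1-(p-1)/p^2\bigr)$. This product is zero, since $\sum1/p$ diverges over the primes of a reduced class.
\end{proof}

\subsection{Three classical theorems}
Each of the following characteristic-zero results is used in one section only.

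\smallskip\noindent\emph{Kronecker's identity} \cite[Theorem 1.5]{Hick}. Let $(x)_\infty=\prod_{i\ge0}(1-xq^i)$. If $0<|q|<|x|<1$ and $|q|<|y|<1$, then
$$\sum_{i,j\ge0}q^{ij}x^iy^j-\sum_{i,j<0}q^{ij}x^iy^j=\frac{(q)_\infty^2\,(xy)_\infty\,(q/(xy))_\infty}{(x)_\infty\,(q/x)_\infty\,(y)_\infty\,(q/y)_\infty}.$$

\smallskip\noindent\emph{Dirichlet's formula} \cite[\S8]{Zag}. For a fundamental discriminant $D<0$, let $\chi_D$ be the Kronecker symbol $\leg{D}{\cdot}$ and put $\rho_D(N)=\sum_{d\mid N}\chi_D(d)$. The total number of integer representations of $N\ge1$ by the reduced positive forms of discriminant $D$ is $4\rho_D(N)$ if $D=-4$, and $2\rho_D(N)$ if $D<-4$.

\smallskip\noindent\emph{Serre's theorem} \cite[Th\'eor\`eme 4.7]{Serre}. If a holomorphic modular form of positive integral weight on some $\Gamma_1(M)$ has integer coefficients, then these coefficients are even outside a set of density zero.

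\section{Case $m=3$}\label{three}

\begin{proof}[Proof of Theorem \ref{t3}]
Dividing (\ref{i3}) by $\eta_1^4\eta_3^2$ gives $\eta_3/\eta_1=(\eta_1^4/\eta_3+\eta_3^5/\eta_1^2)^2$. The two monomials have classes 1 and 13. Hence, by (\ref{i9}),
$$F:=\sum_{n\ge0}b_3(2n)q^{24n+1}=\frac{\eta_1^4}{\eta_3}=[1]_6+[1]_6[24]_3.$$
By Lemma \ref{inert}, $T_pF=0$ when $\leg{-6}{p}=-1$, that is, for $p\equiv13,17,19,23\pmod{24}$.

Lemma \ref{conseq}(a) and (c) give the even progressions and lacunarity. They include the family for $p=13$, since $24(169n+20)+1=13(312n+37)$ is divisible by 13 exactly once. The self-similarity is the relation $a(p(24n+p))=a(24n/p+1)$ between the coefficients of $F$.
\end{proof}

\section{Case $m=9$}

\begin{proof}[Proof of Theorem \ref{t9}]
By (\ref{i9}), and then (\ref{i3}) with $q$ replaced by $q^3$,
$$\eta_1^3\eta_9^3(\eta_3^2+\eta_1^3\eta_9^3)=\eta_9^3(\eta_3+\eta_9^3)(\eta_3^2+\eta_3\eta_9^3+\eta_9^6)=\eta_3^3\eta_9^3+\eta_9^{12}=\eta_3^{12}.$$
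Dividing by $\eta_1^4\eta_3^2\eta_9^2$, we find that $\eta_9/\eta_1$ is the square of $\eta_3^5/(\eta_1^2\eta_9)+\eta_1\eta_9^2/\eta_3$. These monomials have classes 4 and 16, so
$$F:=\sum_{n\ge0}b_9(2n+1)q^{24n+16}=\frac{\eta_1\eta_9^2}{\eta_3}.$$

To expand this, use Kronecker's identity with base $q^3$, $x=\omega q^2$ and $y=\omega q$, where $\omega=e^{2\pi i/3}$. Since $(1-\omega z)(1-\omega^2z)=(1-z^3)/(1-z)$, the numerator on the right is $(1-\omega)f_3f_9$ and the denominator is $f_3^2/(f_1f_9)$. On the left, substitute $(i,j)\mapsto(-1-j,-1-i)$ in the second sum. We obtain, over $\mathbb Z$,
$$\frac{f_1f_9^2}{f_3}=\sum_{i,j\ge0}\frac{\omega^{i+j}-\omega^{1-i-j}}{1-\omega}\,q^{3ij+2i+j}=\sum_{i,j\ge0}\leg{i+j+1}{3}q^{3ij+2i+j}.$$
Put $d=3i+1$ and $e=3j+2$. The exponent is then $(de-2)/3$, and the symbol is nonzero exactly when $9\nmid d+e$. So $b_9(2n+1)\equiv t(3n+2)/2$, where
$$t(L)=\#\{(d,e):\ d,e\ge1,\ de=L,\ d\not\equiv\pm e\ (\mathrm{mod}\ 9)\}.$$
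Exchanging $d$ and $e$ shows that $t(L)$ is always even.

Let $p\equiv\pm1\pmod9$. Dividing $d$ or $e$ by $p$ does not affect the condition $d\not\equiv\pm e\pmod 9$. In a factorization of $pL$, the prime $p$ divides $d$, or $e$, or both. Inclusion--exclusion therefore gives $t(pL)=2t(L)-t(L/p)$, and so
$$t(pL)/2\equiv t(L/p)/2.$$
This is the relation $a(pN)=a(N/p)$ for $F$ when $N=8L$ and $pL\equiv2\pmod3$. For all other $N$, both sides vanish because $F$ has class 16. Thus $T_pF=0$, and the theorem is Lemma \ref{conseq}(a) and (b) with $r=16$ and $\alpha=2j+1$.
\end{proof}

\section{Case $m=19$}

Formula (\ref{b19formula}) comes from the fact that four signs with product $1$ have a sum divisible by $4$.

\begin{lemma}\label{threeforms}
Let $N\equiv5\pmod{12}$, and let $R_1,R_2,R_3$ be the numbers of solutions in positive integers of
$$x^2+19y^2=4N,\qquad x^2+9y^2=2N,\qquad x^2+57y^2=2N,$$
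respectively. Then $R_1+R_2+R_3$ is even.
\end{lemma}

\begin{proof}
None of the equations has a solution with $xy=0$, since $4N\equiv2\pmod3$ and $2N\equiv2\pmod4$. We apply Dirichlet's formula three times.

The only reduced form of discriminant $-19$ is $u^2+uv+5v^2$. Setting $(x,y)=(2u+v,v)$ gives $R_1=\rho_{-19}(N)/2$.

The equation $x^2+z^2=2N$ has $\rho_{-4}(N)$ positive solutions. In each, exactly one of $x,z$ is divisible by 3, because $2N\equiv1\pmod3$. So $R_2=\rho_{-4}(N)/2$.

The reduced forms of discriminant $-228$ are
$$x^2+57y^2,\qquad2x^2+2xy+29y^2,\qquad6x^2+6xy+11y^2,\qquad3x^2+19y^2.$$
The middle two are never $1$ modulo $3$, and the last is never $2$ modulo $8$. Only the first can therefore represent $2N$, and $R_3=\rho_{-228}(2N)/2=\rho_{-228}(N)/2$.

It remains to show that 4 divides $\rho_{-4}(N)+\rho_{-19}(N)+\rho_{-228}(N)$. Write $N=19^eM$ with $19\nmid M$. Replacing $N$ by $M$ changes none of the three terms. For the last two, this is because 19 divides the discriminant. For the first, $\rho_{-4}(19^e)=1$ if $e$ is even, while if $e$ is odd then $M\equiv3\pmod4$ and $\rho_{-4}(N)=\rho_{-4}(M)=0$. Also $\rho_{-3}(M)=0$, since $M\equiv2\pmod3$. So the sum equals
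$$\sum_{d\mid M}\bigl(\chi_{-3}(d)+\chi_{-4}(d)+\chi_{-19}(d)+\chi_{-228}(d)\bigr).$$
Since $\chi_{-228}=\chi_{-3}\chi_{-4}\chi_{-19}$, each summand consists of four signs with product 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t19}]
Let $F=\sum_{n\ge0}b_{19}(2n)q^{24n+9}$. Then $F^2$ is the part of $\eta_{19}/\eta_1$ with exponents $18$ modulo $48$, and all exponents of $\eta_1^2$ are $2$ modulo $48$. Hence $(\eta_1F)^2$ is the part of $\eta_1\eta_{19}=[1]_6[19]_6$ with exponents $4N$, where $N\equiv5\pmod{12}$.

Multiply $R_1+R_2+R_3$ by $q^{2N}$ and sum over these $N$. A solution counted by $R_1$ has $3\nmid xy$ and $x\equiv y\pmod2$. By the previous paragraph, the solutions with $x,y$ odd contribute $\eta_1F$. The others are $(x,y)=(2u,4v)$ with $\gcd(u,6)=1$ and $3\nmid v$. For these $2N=2u^2+152v^2$, so they contribute $\eta_1^2[152]_3$.

Next, each of $x^2+9y^2$ and $x^2+57y^2$ is $10$ modulo $24$ exactly when $\gcd(x,6)=1$ and $y$ is odd. So $R_2$ contributes $\eta_1[9]_2$ and $R_3$ contributes $\eta_1[57]_2$. By Lemma \ref{threeforms} the total is zero. Cancelling $\eta_1$ gives
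\begin{equation}\label{b19theta}
F=[9]_2+[57]_2+[1]_6[152]_3,
\end{equation}
which is (\ref{b19formula}) by (\ref{theta}).

As $152=4\cdot38$, Lemma \ref{inert} shows that $T_pF=0$ whenever $\leg{-38}{p}=-1$. The remaining claims are Lemma \ref{conseq}(a) and (b) with $r=9$. For the last one, note that $24(25n+5k+4)+9=15(40n+8k+7)$ is divisible by 5 exactly once when $k\not\equiv1\pmod5$.
\end{proof}

\begin{remark}
Every exponent in (\ref{b19theta}) is a square modulo 19. So $b_{19}(2n)$ is even whenever $24n+9$ is a nonresidue modulo 19. This recovers the nine even progressions modulo 38 of Radu and Sellers \cite{RS}.
\end{remark}

\section{Case $m=21$}

\begin{proof}[Proof of Theorem \ref{t21}]
The right sides of (\ref{i3}) and (\ref{i7}) are fourth powers. Therefore
$$\frac{\eta_{21}}{\eta_1}=\frac{(\eta_1^3\eta_3^3)(\eta_3\eta_{21})}{(\eta_1\eta_3)^4}=G^4,\qquad G=\frac{(\eta_1^3+\eta_3^3)(\eta_3^2+\eta_3\eta_{21}+\eta_{21}^2)}{\eta_1\eta_3}.$$
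Expanding,
$$G=\Bigl(\eta_1^2\eta_3+\frac{\eta_3^3\eta_{21}}{\eta_1}\Bigr)+\frac{\eta_3^4}{\eta_1}+\frac{\eta_1^2\eta_{21}^2}{\eta_3}+\Bigl(\eta_1^2\eta_{21}+\frac{\eta_3^2\eta_{21}^2}{\eta_1}\Bigr),$$
where the four groups have classes $5,11,17,23$. By (\ref{theta}), the first two give
$$\sum_{n\ge0}b_{21}(4n)q^{24n+5}=[2]_6[3]_6+[8]_3[21]_6,\qquad\sum_{n\ge0}b_{21}(4n+1)q^{24n+11}=[8]_3[3]_6.$$
Now apply Lemma \ref{inert} and Lemma \ref{conseq}(a) and (c).
\end{proof}

\section{Case $m=25$}\label{twentyfive}

\begin{proof}[Proof of Theorem \ref{t25}]
Write $X=\eta_1$, $Y=\eta_5$, $Z=\eta_{25}$ and $W=Y^5/X$. By (\ref{i5}), we have $XY=X^6+Y^6$ and $YZ=Y^6+Z^6$. Hence
$$Y/X=P^2,\quad Z/Y=Q^2,\qquad\text{where}\qquad P=X^2+Y^3/X,\quad Q=Y^2+Z^3/Y.$$
In particular $W=Y^4P^2=(XY)^4+W^2$, so that $W+W^2=[24]_2+[120]_2$. This equation has only one power series solution with zero constant term. Since $\sigma=[A]_1+[2A]_1$ satisfies $\sigma+\sigma^2=[A]_2$, we recover the known parity of the 5-core numbers:
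\begin{equation}\label{core}
W=[24]_1+[48]_1+[120]_1+[240]_1.
\end{equation}

Next, $Z/X=(PQ)^2$, and
$$PQ=X^2Y^2+\frac{X^2Z^3}{Y}+\frac{Y^5}{X}+\frac{Y^2Z^3}{X}=(XY+XZQ+Y^2P+YZPQ)^2.$$
Thus the fourth root of $Z/X$ is
$$(XY+X^2Z^4+YZW)+(X^2Y^2+XY^2Z)+\Bigl(X^2Y^3Z+\frac{Y^3Z^4}{X}\Bigr)+\Bigl(W+\frac{XZ^4}{Y}\Bigr).$$
The four groups have classes $6,12,18,0$, and correspond to $n\equiv0,1,2,3\pmod4$.

\smallskip\emph{Clause (1).} The first group gives
$$\sum_{n\ge0}b_{25}(4n)q^{24n+6}=[1]_6[5]_6+[2]_6[100]_6+([30]_2+[150]_2)W.$$
By (\ref{core}), this is a sum of products $[A]_h[B]_{h'}$ in which $AB$ is a square times $1$, $2$, $5$ or $10$. If $p\equiv31,39\pmod{40}$, then 2 and 5 are residues modulo $p$ and $-1$ is not. Lemmas \ref{inert} and \ref{conseq} apply.

\smallskip\emph{Clauses (2) and (5).} The second group is $XY(XY+YZ)=(X^6+Y^6)(X^6+Z^6)$, so
$$\sum_{n\ge0}b_{25}(4n+1)q^{24n+12}=[12]_2+[6]_2[150]_2+[6]_2[30]_2+[30]_2[150]_2.$$
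The same lemmas apply when $\leg{-1}{p}=\leg{-5}{p}=-1$, that is, for $p\equiv11,19\pmod{20}$. Taking the square root and keeping the terms of class 18, we get
$$\sum_{n\ge0}b_{25}(8n+5)q^{24n+18}=[3]_2[15]_2+[15]_2[75]_2.$$
Here we need only $\leg{-5}{p}=-1$, that is, $p\equiv11,13,17,19\pmod{20}$.

\smallskip\emph{Clause (4).} We have $W=(X^2Y^2+W)^2$ and $XZ^4/Y=(Y^2Z^2+X^3Z^2/Y)^2$. So the square root of the last group is $(X^2Y^2+Y^2Z^2)+(W+X^3Z^2/Y)$, with parts of classes 12 and 0. Hence
$$\sum_{n\ge0}b_{25}(8n+3)q^{24n+12}=(XY+YZ)^2=X^{12}+Z^{12}=[12]_2+[300]_2.$$
This is the stated identity, and it shows that odd values occur only at the stated $n$, all of which are even. The two lemmas apply at every $p\ge7$.

\smallskip\emph{Clause (3).} Let $U$ send $\sum a(N)q^N$ to $\sum a(5N)q^N$. By (\ref{core}), $UW=W$. Now $Z/X=W\cdot Z/Y^5$, and $Z/Y^5$ is $Y/X^5$ with $q$ replaced by $q^5$. Therefore
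$$\sum_{n\ge0}b_{25}(5n+4)q^{24n+24}=U(Z/X)=W\cdot Y/X^5=(Y/X)^6.$$
Moreover $(Y/X)^3=(XY)^2+Y^8/X^4=(X^3+Y^3+Y^2/X)^4$. Taking the eighth root gives
$$\sum_{n\ge0}b_{25}(5n+4)q^{3n+3}=X^3+Y^3+Y^2/X.$$
The terms on the right have classes $3$, $15$ and $9$. Class $21$, which corresponds to $n\equiv6\pmod8$, is absent. So $b_{25}(40n+34)$ is even.

\smallskip Finally, the lacunarity statements follow from Lemma \ref{conseq}(c), and $b_{25}(0)=1$, $b_{25}(1)=1$ and $b_{25}(3)=3$ are odd.
\end{proof}

\section{The Density Theorem and Future Directions}\label{future}

For the density theorem we follow the telescoping argument of \cite{KZ}, but appeal to Serre's theorem directly instead of the criterion of Cotron, Michaelsen, Stamm and Zhu \cite{CMSZ}.

\begin{proof}[Proof of Theorem \ref{t6}]
Let $g=[8]_3=\eta_3^3/\eta_1$ and $H_k=\eta_3^{9k+2}/\eta_1^{3k+1}=(\eta_3^2/\eta_1)g^{3k}$. This is the $k$-th series of the theorem with $q$ replaced by $q^{24}$, multiplied by $q^{24k+5}$. So it suffices to show that $H_k+H_{k+1}$ is lacunary. By (\ref{i3}),
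$$H_k+H_{k+1}=\frac{\eta_3^2}{\eta_1}\,g^{3k-1}(g+g^4)=\eta_1^7\eta_3^2g^{3k-1}.$$
For $k=0$ this equals $\eta_1^5(1+[24]_3)$, by (\ref{i9}). For every $k$ it is therefore a sum of products of series $[A]_h$ with $h>1$.

Let $\theta(z)=\sum_{x\in\mathbb Z}q^{x^2}$, with $q=e^{2\pi iz}$. Viewed over $\mathbb Z$, each such $[A]_h$ is the holomorphic modular form $\frac12\sum_{d\mid h}\mu(d)\theta(Ad^2z)$ of weight $1/2$. After multiplying a product by $\theta\equiv1$ if necessary, its weight is integral, and Serre's theorem shows that it is lacunary.
\end{proof}

We end with two questions.
\begin{enumerate}
\item Which primes with $\leg{-38}{p}=1$ satisfy the self-similarity of Theorem \ref{t19}? The prime $7$ does not \cite{BSS}. Formula (\ref{b19theta}) turns this into a question about binary quadratic forms.
\item Lemma \ref{threeforms} works because the forms of discriminant $-228$ are told apart by congruences. For which other $m$ does a similar count determine $b_m(n)$ modulo 2 on a progression?
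\end{enumerate}
Our arguments concern only lacunary series. They do not address the conjectures in \cite{KZ} that assert a positive odd density.

\end{document}
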